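# On the addition formula for arbitrary tropical elliptic curves in the plane

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a single addition formula, valid for all pairs of points, on the cycle of every tropical elliptic curve in the plane with any choice of origin. Its degree is optimal up to an additive constant that depends only on the Newton polygon. The least possible degree is, up to this constant, the ratio of the diameter of the cycle to its width in the tropical metric. In particular, no fixed max-plus expression adds points on all smooth tropical cubics. We also show that no tropical cubic admits a single formula of bidegree (2,2). For smooth tropical cubics and for the Hesse curve, the degree of our formula is attained, up to one, by the termwise tropicalization of an algebraic addition law.

## 1 Introduction

Vigeland [12] showed that the cycle of a smooth tropical cubic is a group in which lattice lengths add. His chord construction applies directly only to so-called good pairs of points, and other pairs must first be moved along the curve. Chan and Sturmfels [3] described the tropicalized graph of the group law for cubics in honeycomb form. Translations on the cycle appear as ultradiscrete QRT maps [9], and the cycles of the Hesse and Edwards families have been parametrized by ultradiscrete theta functions [4, 8]. The closest earlier result is Nobe's addition formula for the tropical Hesse pencil [10], obtained by ultradiscretizing identities of the level-three theta functions. It consists of three formulae of bidegree (2,2). The origin is a vertex of the triangular cycle, and each formula holds only for certain pairs of edges. Over a field, laws of bidegree (2,2) suffice for every smooth cubic with a flex as origin [5, 2].

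In this paper, we remove the restrictions on the curve, the origin and the pair of points, and we determine the cost in degree. Since addition is piecewise linear, the existence of some max-min expression for it is to be expected from general results such as [11]. The problem is to write one down and to find how small it can be. Let $\rho$ be the diameter of the cycle divided by its width. We construct an explicit formula (Theorem 1) and prove that the least degree $d$ of any formula satisfies
$$\rho\le d\le\rho+C,$$
where $C$ depends only on the directions of the edges (Theorem 2). The degree is thus unbounded already for smooth cubics. We then show that bidegree (2,2) is impossible for every cubic (Theorem 3), so the case distinction in [10] cannot be removed without raising the degree. Finally, we lift our formula for cubics to an algebraic addition law (Theorem 4).

## 2 Tropical elliptic curves

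### 2.1 The cycle and its group law

We work in the plane $\mathbb R^3/\mathbb R\mathbf 1$, where $\mathbf 1=(1,1,1)$, with inhomogeneous coordinates $X=x_1-x_0$ and $Y=x_2-x_0$. Its linear forms are the vectors $m\in\mathbb R^3$ with coordinate sum zero. The tropical norm and its dual are
$$\|x\|=\max_i x_i-\min_i x_i,\qquad \|m\|_*=\tfrac12\sum_i|m_i|.$$

Let $\Pi$ be a compact convex polygon with nonempty interior and edges of rational slope, and put $\Gamma=\partial\Pi$. The cycle of a smooth plane tropical curve of genus one has this form: $\Pi$ is the region where the monomial of the interior lattice point dominates. The same is true of the cycle of a tropical Hesse curve.

Let $\ell$ be the lattice length of $\Gamma$, and let $\gamma:\mathbb R/\ell\mathbb Z\to\Gamma$ be a counterclockwise parametrization by lattice length. For an origin $O=\gamma(o)$, the group law [12, 7] is
$$\gamma(u)\uplus\gamma(v)=\gamma(u+v-o).$$

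For an edge $E$, let $p_E$ be the value of $\gamma'$ on $E$ and $m_E$ the primitive outer normal. Fix an integral form $n_E$, depending only on $p_E$, with $\langle n_E,p_E\rangle=1$. Let $S$ be the set of normals $m_E$. Choose an integer $B$, depending only on $S$, that bounds all $\|p_E\|$, $\|m_E\|_*$ and $\|n_E\|_*$. The symbol $O(1)$ denotes a quantity bounded in terms of $S$ alone. A given Newton polygon allows only finitely many sets $S$.

For a linear form $m$, let $\omega(m)$ be the length of the interval $\langle m,\Pi\rangle$. The diameter, width and aspect ratio of $\Gamma$ are
$$D=\max_{P,Q\in\Gamma}\|P-Q\|,\qquad w=\min_{m\ne0}\frac{\omega(m)}{\|m\|_*},\qquad \rho=\frac Dw .$$

Choose an edge $E_+$ for which $\omega(m_E)$ is least, and write $m_+=m_{E_+}$ and $\omega=\omega(m_+)$. We take $\gamma(0)$ to be the initial vertex of $E_+$. Each edge $E$ then corresponds to an interval $I_E\subset[0,\ell]$.

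### 2.2 Addition laws

A tropical form of bidegree $(d,d')$ is a maximum of finitely many terms $\mathrm{const}+\langle\nu,x\rangle+\langle\nu',y\rangle$, where $\nu,\nu'\in\mathbb Z_{\ge0}^3$ have coordinate sums $d$ and $d'$. Every such form $F$ satisfies
$$F(x,y)-F(x',y)\le d\,\max_i(x_i-x_i').\tag{1}$$

**Definition 1.** A *complete addition law* on $(\Gamma,O)$ is a triple $(F_0,F_1,F_2)$ of tropical forms of one bidegree whose value at $(x,y)$ represents $P\uplus Q$ whenever $x,y$ represent points $P,Q\in\Gamma$.

Adding the same monomial to all three forms raises the bidegree and preserves completeness.

**Proposition 1.** There are points $P\ne P'$ and $Q$ of $\Gamma$ with
$$\|P-P'\|\le w,\qquad \|P\uplus Q-P'\uplus Q\|=D.$$
Hence every complete addition law of bidegree $(d,d')$ has $\min(d,d')\ge\rho$.

(Proof) Choose $a,t$ with $\|\gamma(a+t)-\gamma(a)\|=D$. Choose $m$ with $\omega(m)=w\|m\|_*$, and $z$ with $\|z\|=1$ and $\langle m,z\rangle=\|m\|_*$. Let $n$ be a linear form with kernel $\mathbb Rz$.

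The continuous function $\langle n,\gamma(u+t)-\gamma(u)\rangle$ has mean zero, so it vanishes at some $u$. There $\gamma(u+t)-\gamma(u)=\tau z$, and applying $m$ gives $|\tau|\le w$. Take $P=\gamma(u)$, $P'=\gamma(u+t)$ and $Q=\gamma(a-u+o)$.

By (1), a law of bidegree $(d,d')$ is $d$-Lipschitz in its first argument, so $D\le dw$. The second argument is treated in the same way. ∎

For example, let $\Lambda\ge1$ and let $b$ be large. The polynomial
$$\max\bigl(0,\ |Y|-1,\ |X|-\Lambda,\ |X-Y|-\Lambda,\ -X-Y-b,\ 2X-Y-b,\ 2Y-X-b\bigr)\tag{2}$$
defines a smooth honeycomb cubic. Its cycle bounds the hexagon $|Y|\le1$, $|X|\le\Lambda$, $|X-Y|\le\Lambda$, which contains the unit ball. So $w=2$, $D=2\Lambda$ and $\rho=\Lambda$.

## 3 Ultradiscrete theta functions

### 3.1 Definition

We use the ultradiscrete theta function (cf. [7])
$$\vartheta(t)=\max_{n\in\mathbb Z}\Bigl\{\bigl(n+\tfrac12\bigr)t-\tfrac12n(n+1)\ell\Bigr\}.$$
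It is even and convex, with slope $n+\frac12$ on $[n\ell,(n+1)\ell]$. Hence $g(t)=\vartheta(t)-t^2/2\ell$ is even and $\ell$-periodic, with $|g'|\le\frac12$.

For $\beta\in\mathbb R$, put
$$\kappa_\beta(u,v)=\sum_{\pm,\pm}\vartheta(u\pm v\pm\beta)-4\vartheta(u)-4\vartheta(v).$$
This is modelled on Weierstrass's expression of $\wp(u)-\wp(v)$ as a quotient of sigma functions. Replacing $\vartheta$ by $g$ changes $\kappa_\beta$ only by a constant. Thus $\kappa_\beta$ is symmetric in $u,v$, and it is even and $\ell$-periodic in each variable separately. It is piecewise linear, and its partial derivatives are integers of absolute value at most 4.

### 3.2 Addition in terms of the parameters

We first find a centre $c$ such that
$$R:=\max_{x\in\Pi}\|x-c\|\le\frac D2+\frac{\omega}{\|m_+\|_*}.\tag{3}$$
Choose $z$ with $\|z\|=1$ and $\langle m_+,z\rangle=\|m_+\|_*$. Write the points of $\Pi$ as $\tau p_{E_+}+\tau' z$. Then $\tau'$ ranges over an interval of length $\omega/\|m_+\|_*$, and $\tau$ over an interval of some length $T$. The triangle inequality gives $T\|p_{E_+}\|\le D+\omega/\|m_+\|_*$. The point $c$ given by the midpoints of the two intervals therefore satisfies (3).

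Fix a representative of $c$ in $\mathbb R^3$ and put $\Phi(x)=\max_i(x_i-c_i)$. For $k=0,1,2$ define
$$\xi_k(t)=x_k-\Phi(x),\qquad\text{where $x$ represents }\gamma(t).$$
Then $(\xi_0,\xi_1,\xi_2)$ represents $\gamma$. Each $\xi_k$ is periodic, takes values in $[c_k-R,c_k]$, and has integer slopes of absolute value at most $B$.

The three functions break only at the vertices and at no more than two points inside each edge. List their break points in $[0,\ell)$, each repeated $2B$ times, as $\alpha_1,\dots,\alpha_r$. Then $r\le6B\,\#S$, and each function $\xi_k(t)+\sum_j\vartheta(t-\alpha_j)$ is convex. Put $\beta_j=\alpha_j+o$ and $\lambda=B+4r$, and define
$$f_k(u,v)=\xi_k(u+v-o)+\sum_{j=1}^r\kappa_{\beta_j}(u,v).\tag{4}$$
The triple $(f_0,f_1,f_2)$ represents $\gamma(u)\uplus\gamma(v)$. Each $f_k$ is symmetric, and periodic in both variables. For integers $a,b$ and real $u,u'$, put
$$f_k^{ab}=\min_{0\le u,v\le\ell}\bigl(f_k(u,v)-au-bv\bigr),\qquad \Delta(u,u')=\max_{k,v}|f_k(u,v)-f_k(u',v)|.$$
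The minimum is attained at a vertex of the subdivision of the square by the lines $u\pm v\equiv\pm\beta_j\pmod\ell$.

**Proposition 2.** On $[0,\ell]^2$ we have
$$f_k(u,v)=\max_{|a|,|b|\le\lambda}\bigl(f_k^{ab}+au+bv\bigr).\tag{5}$$
Moreover,
$$\Delta(u,u')\le\lambda\operatorname{dist}(u-u',\ell\mathbb Z),\qquad \Delta(u,\ell-u)\le R.\tag{6}$$

(Proof) The function $\xi_k(u+v-o)+\sum_j\vartheta(u+v-\beta_j)$ is convex. The other terms of (4) are convex, except for the multiples of $-\vartheta(u)$ and $-\vartheta(v)$, which are affine on the square. So $f_k$ is convex on the square.

Its partial derivatives are integers of absolute value at most $\lambda$. This gives (5) and the first inequality in (6). Under $u\mapsto\ell-u$ the terms $\kappa_{\beta_j}$ do not change, and $\xi_k$ changes by at most $R$. ∎

## 4 Addition formula for tropical elliptic curves

### 4.1 Coordinates along the edges

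The parameter $u$ is not a function of the point of the plane, so (5) is not yet an addition formula. For each edge $E$ we introduce two affine functions on the plane:

- $t_E$ has linear part $n_E$ and satisfies $t_E(\gamma(u))=u$ for $u\in I_E$.
- $h_E$ has linear part $-m_E$ and vanishes on $E$, so $h_E\ge0$ on $\Pi$.

The slopes of $t_E\circ\gamma$ are bounded by $\mu:=B^2$. We shall replace $u$ by $t_E$ and subtract a multiple of $h_E$, in the manner of McShane's extension of Lipschitz functions [6]. The degree is governed by the size of this multiple. Put
$$N_0=\lambda(5\mu+3),\qquad N_E=\begin{cases}N_0+\lceil R/\omega\rceil&\text{if }m_E=\pm m_+,\\ N_0&\text{otherwise.}\end{cases}$$

**Proposition 3.** For every edge $E$ and every $u\in[0,\ell]$ there is $\hat u\in I_E$ such that
$$\lambda\,|t_E(\gamma(u))-\hat u|+\Delta(u,\hat u)\le N_E\,h_E(\gamma(u)).\tag{7}$$

(Proof) Put $P=\gamma(u)$. If an arc of length $\delta$ joins $P$ to $\gamma(\hat u)$, where $\hat u\in I_E$, then by (6) the left side of (7) is at most $\lambda(\mu+1)\delta$. We distinguish three cases.

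*Case 1: $P$ is not interior to an edge with normal $-m_E$.* As one moves along $\Gamma$ away from $E$ in either direction, $h_E$ increases with positive integer slopes until it reaches its maximum. So $P$ is joined to $E$ by an arc of length at most $h_E(P)$, and (7) holds.

*Case 2: $P$ lies on an edge with normal $-m_E$, and $m_E\ne\pm m_+$.* Here $h_E(P)=\omega(m_E)$. On every edge, at least one of $\langle m_E,\gamma'\rangle$ and $\langle m_+,\gamma'\rangle$ is a nonzero integer. Taking total variations gives
$$\ell\le2\omega(m_E)+2\omega\le4\omega(m_E).$$
So $P$ is joined to $E$ by an arc of length at most $\ell/2\le2h_E(P)$. Since $N_0\ge2\lambda(\mu+1)$, (7) holds.

*Case 3: $P$ lies on an edge with normal $-m_E$, and $m_E=\pm m_+$.* Here $h_E(P)=\omega$. Let $E_-$ be the edge opposite to $E_+$, and write
$$I_{E_+}=[0,\ell_+],\qquad I_{E_-}=[\ell-\delta-\ell_-,\ \ell-\delta].$$
By the argument of Case 1, the two arcs between $E_+$ and $E_-$ have length at most $\omega$. In particular $\delta\le\omega$. The periodic function $t_{E_+}\circ\gamma$ has slope $1$ on $E_+$ and $-1$ on $E_-$, so $|\ell_+-\ell_-|\le2\mu\omega$.

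Put $u^*=\ell-u$. For either choice of $E$, the point $\hat u$ of $I_E$ nearest to $u^*$ satisfies
$$|u^*-\hat u|\le\delta+|\ell_+-\ell_-|\le(2\mu+1)\omega.$$
The difference $t_E(\gamma(u))-u^*$ is constant on the edge opposite to $E$. Evaluate it at $u=\ell-\delta$ if $E=E_+$, and at $u=0$ if $E=E_-$. In both cases $\gamma(u)$ is joined to an endpoint of $E$ by the arc $\gamma([\ell-\delta,\ell])$, and we obtain
$$|t_E(\gamma(u))-u^*|\le(\mu+1)\delta\le(\mu+1)\omega.$$
Finally, (6) gives $\Delta(u,\hat u)\le R+\lambda(2\mu+1)\omega$. Hence the left side of (7) is at most $R+\lambda(5\mu+3)\omega\le N_E\omega$. ∎

### 4.2 Addition formula

**Theorem 1.** Define tropical Laurent polynomials by
$$T_a(P)=\max_E\bigl(a\,t_E(P)-N_Eh_E(P)\bigr),\qquad L_k(P,Q)=\max_{|a|,|b|\le\lambda}\bigl(f_k^{ab}+T_a(P)+T_b(Q)\bigr).$$
Then, for all $P,Q\in\Gamma$, the point $P\uplus Q$ has coordinates
$$X=L_1(P,Q)-L_0(P,Q),\qquad Y=L_2(P,Q)-L_0(P,Q).$$
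The same holds if the integers $N_E$ are increased.

(Proof) Let $P=\gamma(u)$ and $Q=\gamma(v)$ with $u,v\in[0,\ell]$. We show that $L_k(P,Q)=f_k(u,v)$.

Choosing $E$ with $u\in I_E$ gives $T_a(P)\ge au$, and likewise $T_b(Q)\ge bv$. So $L_k(P,Q)\ge f_k(u,v)$ by (5).

Conversely, let $E,E'$ be any edges, and take $\hat u\in I_E$ and $\hat v\in I_{E'}$ from Proposition 3. Since $f_k$ is symmetric,
$$f_k^{ab}+a\hat u+b\hat v\le f_k(\hat u,\hat v)\le f_k(u,v)+\Delta(u,\hat u)+\Delta(v,\hat v).$$
For $|a|,|b|\le\lambda$, two applications of (7) now give
$$f_k^{ab}+a\,t_E(P)+b\,t_{E'}(Q)\le f_k(u,v)+N_Eh_E(P)+N_{E'}h_{E'}(Q).$$
Hence $L_k(P,Q)\le f_k(u,v)$. ∎

**Theorem 2.** There is a constant $C_S$, depending only on $S$, with the following property for every origin $O$. A complete addition law of bidegree $(d,d')$ on $(\Gamma,O)$ exists if $\min(d,d')\ge\rho+C_S$, and exists only if $\min(d,d')\ge\rho$.

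(Proof) Necessity is Proposition 1. The exponents of $L_k$ in either argument are the vectors $an_E+N_Em_E$. Their $i$-th coordinates are at least $-\nu_i$, where
$$\nu_i=\lceil R/\omega\rceil\,|(m_+)_i|+(\lambda+N_0)B.$$
Therefore
$$F_k(x,y)=L_k(x,y)+\langle\nu,x\rangle+\langle\nu,y\rangle\qquad(k=0,1,2)\tag{8}$$
is a complete addition law of bidegree $(d,d)$, where $d=\nu_0+\nu_1+\nu_2$. By (3),
$$d=2\lceil R/\omega\rceil\|m_+\|_*+3(\lambda+N_0)B\le\frac{D\|m_+\|_*}{\omega}+2+2B+3(\lambda+N_0)B.$$
The first term is at most $\rho$, and the others are $O(1)$. ∎

One may also measure a formula by its depth. By an *expression* we mean a circuit built from the coordinates of $P,Q$ and real constants by the binary operations $\max$, $+$ and $-$.

**Corollary 1.** The least depth of an expression for $P\uplus Q$ on $\Gamma$ is $\log_2\rho+O(1)$. In particular, no single expression in $P$, $Q$, $O$ and the coefficients of the curve gives the sum on all smooth tropical cubics.

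(Proof) An expression of depth $\delta$ is $2^\delta$-Lipschitz in $P$, whatever its constants are. A pair of such expressions defines a $2^{\delta+1}$-Lipschitz map to the plane. So $\rho\le2^{\delta+1}$ by Proposition 1, and the curves (2) give the last assertion.

Conversely, by (3) we may replace all $N_E$ in Theorem 1 by one power of two of size at most $\rho+O(1)$. Multiplication by this number has depth $\log_2\rho+O(1)$, and the rest of the formula has size $O(1)$. ∎

**Corollary 2.** Let $H$ be a tropical Laurent polynomial without constant term that tends to infinity at infinity. The members $\Gamma_K=\{H=K\}$, $K>\min H$, of the associated pencil have complete addition laws of bounded degree if and only if $H$ attains its minimum at a single point.

(Proof) If $x^*$ is the only minimum point, then $H(x)-\min H$ lies between two positive multiples of $\|x-x^*\|$, so $\rho$ is bounded. Otherwise the minimum set is a segment. As $K\downarrow\min H$, we then have $w\to0$, while $D$ stays bounded away from zero. Now apply Theorem 2. ∎

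The Hesse pencil, with $H=\max(2X-Y,\,2Y-X,\,-X-Y)$, is of the first kind.

## 5 Tropical cubics

### 5.1 Parametrization

From now on $\Gamma$ is the cycle of a tropical cubic, not necessarily smooth. Thus its normals are among the vectors $\mathbf e_i-\mathbf e_j$ and $3\mathbf e_i-\mathbf 1$. In counterclockwise order, the nine possible directions $p_E$ are represented by
$$(0,1,-1),\ (0,1,0),\ (0,1,1),\ (0,1,2),\ (1,1,2),\ (2,1,2),\ (3,1,2),\ (3,2,2),\ (3,3,2).$$
The sequence then repeats with $3\cdot\mathbf 1$ added. The first, fourth and seventh directions have norm 2, and the others have norm 1.

Integrating these representatives gives a lift $s=(s_0,s_1,s_2):\mathbb R\to\mathbb R^3$ of $\gamma$. Each $s_k$ is convex, has integer slopes, is affine on the edges, and satisfies $s_k'(u+\ell)=s_k'(u)+3$. The list shows that a jump in all three coordinates of $s'$ would turn the direction through at least $\pi$. Hence:

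$(*)$ Near every point, at least one $s_k$ is affine.

### 5.2 Laws of bidegree (2,2)

**Theorem 3.** No tropical cubic, with any origin, has a complete addition law of bidegree $(2,2)$.

(Proof) Suppose that $(F_0,F_1,F_2)$ is such a law. Choose $b$ so that $\sigma(u)=s(u)-(3u^2/2\ell+bu)\mathbf 1$ is periodic. Then
$$F_k(\sigma(u),\sigma(v))=\sigma_k(u+v-o)+\psi(u,v),\tag{9}$$
where $\psi$ is periodic and independent of $k$.

*Step 1: $\psi$ depends only on $u-v$.* The function $F_k(s(u),s(v))$ is convex. Up to an affine function, it equals
$$s_k(u+v-o)+\psi(u,v)+\frac{3(u-v)^2}{2\ell}.$$
By $(*)$, the sum of the last two terms is locally convex, and hence convex. It is bounded on each line $u-v=\mathrm{const}$, so it is constant there. We write $\psi=\psi(u-v)$.

*Step 2: $\Gamma$ is a Hesse triangle.* Put $M_\pm=\max_k(\pm\sigma_k')$. Almost everywhere, the $u$-derivative of the left side of (9) is a sum of two of the $\sigma_i'(u)$. With $t=u-v$, this gives
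$$M_\pm(2u-t-o)\pm\psi'(t)\le2M_\pm(u)\tag{10}$$
for almost all $(u,t)$. Let $\overline M_\pm$ denote the mean over a period, and let $\inf$ denote the essential infimum. Averaging (10) over $t$ gives $\overline M_\pm\le2\inf M_\pm$.

On the other hand, $M_\pm(u)\equiv\mp(3u/\ell+b)\pmod 1$. So the fractional part of the nonnegative function $M_\pm-\inf M_\pm$ has mean $\frac12$. Consequently
$$\overline M_\pm\ge\inf M_\pm+\tfrac12\ge\tfrac12\overline M_\pm+\tfrac12,$$
that is, $\overline M_\pm\ge1$. Since $M_++M_-=\|\gamma'\|\le2$, every edge has a direction of norm 2.

Thus $\Gamma$ is a triangle. Its three directions sum to zero, so its sides have equal lattice length. Each $s_k$ has one break per period, of size 3. After scaling and translating $\Gamma$, shifting the parameter and renumbering the coordinates, we may assume that
$$\ell=3,\qquad\sigma_k(u)=-\tfrac12\operatorname{dist}(u,k+3\mathbb Z)^2 .$$

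*Step 3: the triangle is impossible.* Let $\eta(u)$ be the integer nearest to $u$, minus $u$. Then $M_+=1+\eta$. Letting $u\uparrow\frac12$ in (10) gives $\psi'(t)\le\eta(t+o)$ almost everywhere. Both sides have mean zero, so they are equal, and
$$\psi(t)=-\tfrac12\operatorname{dist}(t+o,\mathbb Z)^2+\mathrm{const}.$$
Take $v=o+\frac12$. Then (9) gives
$$F_1(\sigma(\tfrac12),\sigma(v))-F_1(\sigma(2),\sigma(v))=\tfrac98+\tfrac18=\tfrac54 .$$
But $\sigma(\frac12)-\sigma(2)=(\frac38,\frac38,-\frac98)$, so by (1) this difference is at most $\frac34$. This is a contradiction. ∎

### 5.3 Tropicalization of algebraic addition laws

Let $\mathbb K$ be a complete, algebraically closed, non-archimedean field with $\log|\mathbb K^\times|=\mathbb R$. For a polynomial $H$ over $\mathbb K$, let $H^{\rm trop}$ be obtained by replacing each coefficient by the logarithm of its absolute value, sums by maxima, and products by sums. For a Laurent series $H=\sum h_nz^n$ converging on $\mathbb K^\times$, put
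$$[H](u)=\max_n(\log|h_n|+nu),$$
and similarly in two variables. This is the logarithm of the Gauss norm, so $[HH']=[H]+[H']$.

Let $\mathcal E$ be a smooth plane cubic over $\mathbb K$ whose tropicalization has the cycle $\Gamma$. Assume that its initial degenerations at all points of $\Gamma$ are irreducible and generically reduced. This holds if the tropical curve is smooth. It also holds for the Hesse cubic, whose initial forms along $\Gamma$ have the shape $x_0^3+x_0x_1x_2$ or $x_0^3+x_1^3+x_0x_1x_2$.

Under this assumption, a subgraph of the Berkovich curve of $\mathcal E$ maps isometrically onto $\Gamma$ [1, Theorem 1.4]. Hence $\mathcal E=\mathbb K^\times/q^{\mathbb Z}$ is a Tate curve with $-\log|q|=\ell$. It is parametrized by a triple $Z=(Z_0,Z_1,Z_2)$ of theta functions of degree three (see [3, §3]). After scaling or inverting $z$, the triple $[Z]$ is a lift of $\gamma$.

The coordinates of $[Z]$ are convex, and their slopes gain 3 in each period. By $(*)$, the jumps of $[Z]'$ are at least those of $s'$, and so they are equal. We may therefore take $s=[Z]$. Let the origin of $\mathcal E$ be any point $z_O$, and put $o=\log|z_O|$.

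**Theorem 4.** There is an algebraic addition law $(H_0,H_1,H_2)$ on $\mathcal E$, of bidegree $(d,d)$ with $d\le\rho+C_S+1$, such that $(H_0^{\rm trop},H_1^{\rm trop},H_2^{\rm trop})$ is a complete addition law on $(\Gamma,\gamma(o))$. No law of bidegree $(d,d)$ with $d<\max(\rho,3)$ has this property.

(Proof) The last assertion follows from Proposition 1 and Theorem 3. For the first, take the law (8) with $\nu_0$ increased by one.

*Step 1: lifting the functions.* By (4) and the proof of Theorem 1,
$$F_k(s(u),s(v))=s_k(u+v-o)+A_+(u+v)+A_-(u-v)+A_0(u)+A_0(v),$$
where
$$A_-(t)=\sum_{j,\pm}\vartheta(t\pm\beta_j),\qquad A_+(t)=A_-(t)-\Phi(s(t-o)),\qquad A_0(t)=\langle\nu,s(t)\rangle-4r\vartheta(t).$$
These functions have integer slopes, and their derivatives gain a constant in each period. By $(*)$, the sum of the last four terms is convex. These terms break along lines of four different directions, so each is convex. This was already true before we increased $\nu_0$, so $A_0$ now has at least one break.

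Put $\theta(z)=\sum_n(-1)^nq^{n(n-1)/2}z^n$. Then $\theta(qz)=-z^{-1}\theta(z)$ and $[\theta](u)=\vartheta(u)+u/2$. Thus each $A\in\{A_+,A_-,A_0\}$ equals $[\hat A]$, where $\hat A$ is a monomial times a product of factors $\theta(z/a_i)$. Here the numbers $\log|a_i|$ are the breaks of $A$ in one period, with multiplicity. Take two such lifts $\hat A_0,\hat A_0'$ of $A_0$, and put
$$\hat H_k(z,z')=Z_k(zz'/z_O)\,\hat A_+(zz')\,\hat A_-(z/z')\,\hat A_0(z)\,\hat A_0'(z').$$
Then $[\hat H_k](u,v)=F_k(s(u),s(v))$.

Under $z\mapsto qz$, the quotient $\hat H_k/(Z_0(z)Z_0(z'))^d$ is multiplied by a monomial in $z,z'$ that does not depend on $k$. The Gauss norm of this quotient is periodic, so the monomial is a constant of absolute value one. Dividing one $a_i$ in $\hat A_0$ by this constant makes the multiplier equal to 1 and leaves $[\hat H_k]$ unchanged. We do the same for $z'$ with $\hat A_0'$. The $\hat H_k$ are now sections of $\mathcal O(d)\boxtimes\mathcal O(d)$ on $\mathcal E\times\mathcal E$.

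*Step 2: monomials that do not cancel.* Call a monomial in $x_0,x_1,x_2$ *binary* if it omits at least one variable. There are $3d$ binary monomials of degree $d$. Let $H(x,y)\ne0$ be a linear combination of products of such monomials in $x$ and in $y$.

Let $x,y$ represent interior points of $\Pi$ such that the rays from them in the directions $-\mathbf e_0,-\mathbf e_1,-\mathbf e_2$ miss the vertices. Some monomial attaining $H^{\rm trop}(x,y)$ omits a variable $x_i$ and a variable $y_j$. Let $\bar x=x-\tau\mathbf e_i$ and $\bar y=y-\tau'\mathbf e_j$, with $\tau,\tau'>0$, represent points $\gamma(u)$ and $\gamma(v)$. Then
$$H^{\rm trop}(\bar x,\bar y)=H^{\rm trop}(x,y),\tag{11}$$
and the left side is attained only by monomials omitting both $x_i$ and $y_j$.

The edge through $\gamma(u)$ is not parallel to $\mathbf e_i$. So the two functions $s_k$ with $k\ne i$ are affine near $u$ and have different slopes. Hence the two corresponding series $Z_k$ have unique dominant terms at $u$, with different exponents. The same holds at $v$. After the substitution of $Z(z)$ and $Z(z')$, the maximizing monomials of $H$ therefore have pairwise different dominant exponents, and they cannot cancel:
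$$[H(Z(z),Z(z'))](u,v)=H^{\rm trop}(s(u),s(v)).\tag{12}$$
In particular, the $(3d)^2$ products of binary monomials are linearly independent on $\mathcal E\times\mathcal E$. By the Riemann–Roch theorem and the Künneth formula, they form a basis of the sections of $\mathcal O(d)\boxtimes\mathcal O(d)$.

*Step 3: comparison.* Let $H_k$ be the expansion of $\hat H_k$ in this basis. Then $(H_0,H_1,H_2)$ is an addition law on $\mathcal E$. For $x,y$ as in Step 2, the relations (11) and (12), homogeneity, and (1) give
$$H_k^{\rm trop}(x,y)=H_k^{\rm trop}(\bar x,\bar y)=F_k(\bar x,\bar y)\le F_k(x,y).$$
By continuity, $H_k^{\rm trop}\le F_k$ over $\Pi\times\Pi$. Conversely, for all $u,v$ the ultrametric inequality gives
$$F_k(s(u),s(v))=[\hat H_k](u,v)\le H_k^{\rm trop}(s(u),s(v)).$$
Hence $H_k^{\rm trop}=F_k$ over $\Gamma\times\Gamma$. ∎

## 6 Conclusion

Theorem 1 gives one addition formula for each plane tropical elliptic curve and each origin, with no exceptional pairs of points. By Theorem 2, its degree is optimal up to an additive constant, and the optimum is the aspect ratio of the cycle. The members of the Hesse pencil all have the same shape, which explains why formulae of fixed degree exist for them. For smooth tropical cubics in general no such bound exists. The near-optimal degree is nevertheless reached by tropicalizing an algebraic law term by term.

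The constant $C_S$ obtained here is large, and we have not tried to optimize it. It cannot be zero, since the curve (2) with $\Lambda=1$ has $\rho=1$ and, by Theorem 3, needs degree at least three. We have not determined the exact least degree, and Theorem 4 is proved only for cubics.
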